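\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\Brms}{B_{\rm rms}}
\newcommand{\vrms}{v_{\rm rms}}
\newcommand{\Rrms}{R_{\rm rms}}

\title{Helical Cosmic Magnetism: Helicity Transport, Decay Exponents
and Model-Independent Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relic of a helical primordial magnetic field is usually obtained by combining helicity conservation with an assumed decay time. Eddy turnover, reconnection and drag give different answers, and the rigorous energy--helicity inequality of Arnold becomes empty in an infinite plasma. We derive an inequality that survives the infinite-volume limit and requires no decay time. It follows from Faraday's law and statistical homogeneity, without assumptions on the momentum equation, the spectrum or the reconnection rate. For a freely decaying, highly conducting plasma with nonzero mean helicity, it implies that the comoving magnetic plus kinetic energy cannot fall faster than $\tau^{-7/9}$, provided only that the fluid moves slower than light. If the third moments of the fields scale with the energy, the limit becomes $\tau^{-2/3}$, the law observed in simulations. We give finite-time bounds with explicit constants. We also show that a published extrapolation for a supercooled TeV-scale transition becomes impossible before the Universe has expanded by a factor of three, unless the electromotive force exceeds its Alfv\'enic value.
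\end{abstract}

\section{Scope, motivation and earlier work}

A magnetic field created near the electroweak scale is observed only after a long period of magnetohydrodynamic (MHD) evolution. We first describe how this period is currently treated and then explain which parts of the treatment can be replaced by proofs.

\subsection{The step between generation and observation}

In a recent review, Abu-Ajamieh \cite{Review} identifies this evolution as a weak link in joint predictions of the baryon asymmetry, intergalactic fields and gravitational waves. The review reexamines the supercooled benchmark of Ref.~\cite{AGS} and finds an initial Alfv\'en time much longer than the Hubble time. It concludes that the published decay law is not established, and offers a different endpoint that is conditional on an eddy-turnover relation. It leaves open which histories the field equations actually permit.

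The difficulty is that a mean helicity density $h\sim B^2\xi_B$ is compatible with arbitrarily small energy if the coherence length $\xi_B$ is large. A lower bound on the energy must therefore limit how quickly helicity can be gathered onto large scales.

\subsection{What is already known}

Self-similar decay on the Alfv\'en time gives an energy proportional to $\tau^{-2/3}$ \cite{Hatori,Biskamp,Son}. Simulations give $\rho_B\simeq4.3\,|h|^{2/3}\tau^{-2/3}$ in Alfv\'en units \cite{BB}. Viscosity, drag and reconnection lead to other laws \cite{BJ,HS}, which have been organized into sixteen regimes \cite{Uchida} and recently studied at low Reynolds number \cite{Schiff}. These results rest on scaling arguments or on simulations.

The rigorous results are of a different kind. Berger \cite{Berger84} bounded the resistive loss of helicity, and Faraco and Lindberg \cite{FL} proved its conservation in the ideal limit. Arnold's inequality \cite{Arnold} gives $\rho_B\ge\pi|h|/L_{\rm box}$ in a periodic box. Yeates and Hornig \cite{YH} recently extended it to relative helicity in spherical shells, again with a bound inversely proportional to the size of the domain. Crossing-number bounds \cite{FH} constrain the later evolution only while the field-line topology is frozen. We are not aware of a previous proof of a decay limit that allows reconnection and is independent of the volume.

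\subsection{Results and their level of control}

The central result is the transport inequality \eqref{eq:main}. For an energy decaying as $\tau^{-p}$, under the hypotheses of Sec.~\ref{sec:exponent}, it gives
\begin{equation}
p\le\frac79\quad\text{(any subluminal flow)},\qquad
p\le\frac23\quad\text{(no growth of intermittency)}.
\end{equation}
For comparison, the direct causality argument $\xi_B\lesssim\tau$ gives only $p\le1$.

Sections~\ref{sec:transport} and \ref{sec:limits} and the appendix contain complete derivations. The worked example of Sec.~\ref{sec:example} needs one additional hypothesis on the velocity. The discussion of optimality in Sec.~\ref{sec:open} is heuristic. We do not calculate the baryon yield or the gravitational-wave spectrum.

Several tools are borrowed. Pairing a static inequality with a limit on the growth of a weak norm is the strategy of Kohn and Otto for coarsening \cite{KO}. We use the relative helicity of Berger and Field \cite{BF} in its poloidal--toroidal form \cite{BH}, together with spectral-splitting arguments of Nash \cite{Nash} and Rumin \cite{Rumin}. The power $3/4$ of helicity is familiar from static bounds on knotted fields \cite{VK,FH} and from the transport of Hopf charge \cite{Bethuel}. The new step is to bound the time-integrated helicity flux through a sphere in a form that can be averaged over an arbitrarily intermittent plasma.

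\section{Fields, initial data and histories}
\label{sec:setup}

The argument uses very little information about the plasma. We collect that information here.

\subsection{Equations and units}

We use conformal time $\tau\ge\tau_*>0$, comoving fields and $c=1$. Electric and magnetic fields are divided by $\sqrt w$, where $w$ is a fixed reference value of the comoving enthalpy density. Then $\Brms=\av{B^2}^{1/2}$ is an Alfv\'en speed, and we define
\begin{equation}
\rho_B=\tfrac12\av{B^2},\qquad \rho=\tfrac12\av{B^2}+\tfrac12\av{v^2}.
\end{equation}
The choice of $w$ is only a choice of units; the plasma may be compressible.

All fields are smooth and jointly statistically homogeneous on $\mathbb R^3$. A solution in a periodic box is included by translating it at random, so that $\av{\cdot}$ becomes the volume average. We require Faraday's law and define the non-ideal electric field $\bm R$ by
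\begin{equation}
\partial_\tau\bm B=-\nabla\times\bm E,\qquad \bm E=-\bm v\times\bm B+\bm R .
\end{equation}
For Ohmic resistivity, $\av{R^2}\le\eta\,q(\tau)$, where $q$ is the mean Joule heating rate and $\eta$ is an upper bound on the magnetic diffusivity.

\subsection{Initial data}

Let $\bm B_*=\nabla\times\bm A_*$, with $\bm A_*$ homogeneous and $A_*\equiv\av{|\bm A_*|^2}^{1/2}$ finite. A causal spectrum $E_B\propto k^4$ satisfies this condition. We assume
\begin{equation}
h\equiv\av{\bm A_*\cdot\bm B_*}\ne0,\qquad
{\rm Var}\Big(\int_D\bm A_*\cdot\bm B_*\,d^3x\Big)\le I_*|D|
\label{eq:initial}
\end{equation}
for every ball $D$ and some finite $I_*$. The second condition holds whenever the covariance of the helicity density is absolutely integrable; $I_*$ is then an unsigned analogue of the Hosking integral \cite{HS}. It also holds for periodic data. We assume neither isotropy nor Gaussianity, and the helicity spectrum may change sign. The initial data define two lengths,
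\begin{equation}
L_*=\max\Big\{\frac{24A_*^2}{|h|},\;4\Big(\frac{I_*}{h^2}\Big)^{1/3}\Big\},\qquad
\cW_*=|h|\Big(\frac{L_*}{6^5A_*}\Big)^{1/3}.
\end{equation}
At later times we use the temporal gauge,
\begin{equation}
\bm A(\tau)=\bm A_*-\int_{\tau_*}^\tau\bm E\,d\tau' .
\label{eq:gauge}
\end{equation}

\subsection{Integrated histories}

Write $M=\av{|\bm v\times\bm B|^{3/2}}^{2/3}$ for the size of the electromotive force. The evolution enters through four nondecreasing functions, which we take to be finite:
\begin{align}
\cA(\tau)&=A_*+\int_{\tau_*}^\tau\av{|\bm E|}\,d\tau', &
\cW(\tau)&=\cW_*+\int_{\tau_*}^\tau M\,\Brms^{2/3}\,d\tau',\\
\cR(\tau)&=\int_{\tau_*}^\tau\Rrms\,d\tau', &
\cD(\tau)&=\int_{\tau_*}^\tau\Rrms\Brms\,d\tau' .
\end{align}
The first measures how much vector potential can be built, and the second controls helicity transport. The last two measure non-ideal effects. Since $\av{|\bm v\times\bm B|}\le\vrms\Brms\le\rho$,
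\begin{equation}
\cA(\tau)\le A_*+\cR(\tau)+\int_{\tau_*}^\tau\rho\,d\tau' .
\label{eq:Abound}
\end{equation}

\section{A transport inequality for magnetic helicity}
\label{sec:transport}

A large ball initially contains a helicity close to $h$ times its volume. That helicity must later remain in the ball, cross its surface, or be dissipated. We bound each possibility and then choose the radius.

\subsection{Statement}

Under the assumptions of Sec.~\ref{sec:setup}, at every time for which $\cD(\tau)\le|h|/100$,
\begin{equation}
\boxed{\;|h|\le32\,\cA(\tau)^{5/14}\,\cW(\tau)^{9/14}\,\Brms(\tau)^{4/7}.\;}
\label{eq:main}
\end{equation}
No box size appears, and the velocity field is arbitrary.

\subsection{The helicity of a ball}

Let $D_L$ be the ball of radius $L$ about the origin, with volume $V$, boundary $S_L$ and area $S=3V/L$. Let $\bm U$ be the toroidal part of $\bm A$, obtained by projecting on each sphere onto the harmonics $\bm r\times\nabla Y_{lm}$. The relative helicity of the ball is
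\begin{equation}
H=2\int_{D_L}\bm U\cdot\bm B .
\end{equation}
Appendix~\ref{app} derives the following five relations, valid in each realization:
\begin{align}
\Big|H-\int_{D_L}\bm A\cdot\bm B\Big|&\le\frac12\oint_{S_L}|\bm A|^2,
\label{eq:f1}\\
\frac{dH}{d\tau}&=-2\int_{D_L}\bm E\cdot\bm B-2\oint_{S_L}\bm U\cdot(\hat{\bm r}\times\bm E),
\label{eq:f2}\\
\oint_{S_L}|\bm U|^2&\le\frac{L^2}{2}\oint_{S_L}B^2,
\label{eq:f3}\\
\oint_{S_L}|\bm U|^3&\le\frac{9}{16\pi}\Big(\oint_{S_L}|\bm A|\Big)\Big(\oint_{S_L}B^2\Big),
\label{eq:f4}\\
|H|&\le1.9\Big(\int_{D_{2L}}|\bm A|\Big)^{2/5}
\Big(\int_{D_{2L}}B^2\Big)^{3/10}\Big(\int_{D_L}B^2\Big)^{1/2}.
\label{eq:f5}
\end{align}
The last two involve only the first power of $|\bm A|$. This matters because, by \eqref{eq:Abound}, the energy controls $\av{|\bm A|}$.

\subsection{Derivation}

Inserting $\bm E=-\bm v\times\bm B+\bm R$ in \eqref{eq:f2} and integrating gives
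\begin{equation}
|H(\tau_*)|\le|H(\tau)|+F+N,
\label{eq:balance}
\end{equation}
where
\begin{equation}
F=2\int_{\tau_*}^\tau\!d\tau'\oint_{S_L}|\bm U||\bm v\times\bm B|,\qquad
N=2\int_{\tau_*}^\tau\!d\tau'\Big[\int_{D_L}|\bm R||\bm B|+\oint_{S_L}|\bm U||\bm R|\Big].
\end{equation}
The mean of $F$ may be dominated by rare events. We therefore average a fractional power, and write
\begin{equation}
[Z]\equiv\Big\langle\Big|\frac{Z}{hV}\Big|^{3/4}\Big\rangle .
\end{equation}
Because $x^{3/4}$ is subadditive, \eqref{eq:balance} implies
\begin{equation}
[H(\tau_*)]\le[H(\tau)]+[F]+[N].
\label{eq:avbalance}
\end{equation}
We choose the deterministic radius
\begin{equation}
L=\frac{6^5\,\cA(\tau)\,\cW(\tau)^3}{|h|^3}.
\label{eq:radius}
\end{equation}
The definition of $\cW_*$ ensures $L\ge L_*$. Homogeneity gives $\av{\oint f}=S\av f$ and $\av{\int_{D_L}f}=V\av f$ for any local quantity $f$.

\paragraph{Initial content.}
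Equations \eqref{eq:initial} and \eqref{eq:f1}, with $L\ge L_*$, give
\begin{equation}
\Big\langle\Big|\frac{H(\tau_*)}{hV}-1\Big|\Big\rangle
\le\Big(\frac{I_*}{h^2V}\Big)^{1/2}+\frac{3A_*^2}{2L|h|}\le\frac1{16}+\frac1{16}.
\end{equation}
Since $|x|^{3/4}\ge1-|x-1|$ for all real $x$, we have $[H(\tau_*)]\ge7/8$.

\paragraph{Non-ideal loss.}
The Cauchy--Schwarz inequality and \eqref{eq:f3} give
\begin{equation}
\av N\le(2V+\sqrt2\,LS)\,\cD=(2+3\sqrt2)\,V\cD\le\frac{|h|V}{16}.
\end{equation}
Jensen's inequality then gives $[N]\le16^{-3/4}=1/8$.

\paragraph{Flux through the surface.}
Define the random variables
\begin{align}
a_S&=\oint_{S_L}\Big(|\bm A_*|+\int_{\tau_*}^\tau|\bm E|\,d\tau'\Big),\\
W_S&=\int_{\tau_*}^\tau d\tau'\Big(\oint_{S_L}|\bm v\times\bm B|^{3/2}\Big)^{2/3}
\Big(\oint_{S_L}B^2\Big)^{1/3}.
\end{align}
By \eqref{eq:gauge}, $\oint|\bm A|\le a_S$ at all intermediate times. H\"older's inequality on the sphere and \eqref{eq:f4} yield
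\begin{equation}
F\le2\Big(\frac{9}{16\pi}\Big)^{1/3}a_S^{1/3}\,W_S .
\end{equation}
We have $\av{a_S}\le S\cA$. H\"older's inequality for the ensemble, with weights $2/3$ and $1/3$, gives $\av{W_S}\le S\cW$. A second application gives $\av{a_S^{1/4}W_S^{3/4}}\le\av{a_S}^{1/4}\av{W_S}^{3/4}$. Hence
\begin{equation}
[F]^{4/3}\le2\Big(\frac{9}{16\pi}\Big)^{1/3}\frac{S^{4/3}\cA^{1/3}\cW}{|h|V}
=\Big(\frac{486\,\cA}{L}\Big)^{1/3}\frac{\cW}{|h|}=16^{-1/3},
\end{equation}
where the last step uses \eqref{eq:radius}. Thus $[F]\le1/2$.

\paragraph{Final content.}
Equation \eqref{eq:avbalance} now forces
\begin{equation}
[H(\tau)]\ge\frac78-\frac18-\frac12=\frac14 .
\end{equation}
Raise \eqref{eq:f5} to the power $3/4$. The three exponents then sum to $9/10<1$, so H\"older's inequality allows each integral to be replaced by its mean. Using $\av{|\bm A(\tau)|}\le\cA$,
\begin{equation}
|h|\,[H(\tau)]^{4/3}\le1.9\times8^{7/10}\,V^{1/5}\cA^{2/5}\Brms^{8/5}
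\le11\,L^{3/5}\cA^{2/5}\Brms^{8/5}.
\end{equation}
Substituting \eqref{eq:radius} gives
\begin{equation}
|h|^{14/5}\le4^{4/3}\times11\times216\;\cA\,\cW^{9/5}\Brms^{8/5}.
\end{equation}
The coefficient is below $15100<2^{14}$. Taking the power $5/14$ proves \eqref{eq:main}.

\section{Limits on the decay law}
\label{sec:limits}

We now express the histories in terms of the energy. This gives a bound on the decay exponent and bounds that apply over a finite interval.

\subsection{The decay exponent}
\label{sec:exponent}

Suppose that the plasma is Ohmic and that, for all $\tau\ge\tau_*$,
\begin{equation}
\rho(\tau)\le\rho_0\Big(\frac\tau{\tau_*}\Big)^{-p},\qquad
\int_\tau^\infty q\,d\tau'\le\rho_0\Big(\frac\tau{\tau_*}\Big)^{-p}.
\label{eq:envelope}
\end{equation}
The second condition expresses free decay: the heat still to be released is limited by the energy still available. In unforced incompressible MHD it follows from the first, for any viscosity or drag. Suppose also that the conductivity is high enough that
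\begin{equation}
1300\,\rho_0\sqrt{\eta\tau_*}\le|h| .
\label{eq:conduct}
\end{equation}
If $\rho_0\sim\rho_{B,*}$, this requires the diffusion length at generation to be small compared with the coherence length times the helicity fraction. Then
\begin{equation}
\boxed{\begin{aligned}
&\text{(a) if } M=O(\tau^{\delta-p})\text{ with }0\le\delta<\tfrac79,
&&\text{then } p\le\tfrac23+\tfrac37\,\delta;\\
&\text{(b) if } |\bm v|\le1,
&&\text{then } p\le\tfrac79 .
\end{aligned}}
\label{eq:exponents}
\end{equation}

\paragraph{Derivation of (a).}
Assume $p>\frac23+\frac37\delta$. Lowering $p$ preserves every hypothesis, so we may take $p$ close enough to this threshold that $p<1$ and $1+\delta-\frac43p>0$.

Set $\tau_n=2^n\tau_*$ and $\rho_n=2^{-np}\rho_0$. On $[\tau_n,\tau_{n+1}]$, \eqref{eq:envelope} gives $\int\Rrms\,d\tau\le(\eta\tau_n\rho_n)^{1/2}$ and $\Brms\le(2\rho_n)^{1/2}$. Summing over the intervals, with $p>2/3$,
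\begin{equation}
\cR=O(\tau^{(1-p)/2}),\qquad
\cD(\infty)\le\frac{\rho_0\sqrt{2\eta\tau_*}}{1-2^{-1/6}}
\le13\rho_0\sqrt{\eta\tau_*}\le\frac{|h|}{100}.
\end{equation}
Hence \eqref{eq:main} holds at all times. We also have $\cA=O(\tau^{1-p})$ by \eqref{eq:Abound}, $\cW=O(\tau^{1+\delta-4p/3})$ and $\Brms^2=O(\tau^{-p})$. It follows that
\begin{equation}
|h|=O\big(\tau^{(14+9\delta-21p)/14}\big).
\end{equation}
The exponent is negative, which contradicts $h\ne0$.

\paragraph{Derivation of (b).}
Assume $p>7/9$ and lower it if necessary so that $p<1$. H\"older's inequality and $|\bm v|\le1$ give
\begin{equation}
M\le\av{v^6}^{1/6}\Brms\le\vrms^{1/3}\Brms=O(\tau^{-2p/3}).
\label{eq:causal}
\end{equation}
Part (a) applies with $\delta=p/3$ and gives $p\le\frac23+\frac p7$. This is $p\le7/9$, a contradiction.

\paragraph{Consequences.}
Since $M\le\av{|\bm v|^3}^{1/3}\av{|\bm B|^3}^{1/3}$, one has $\delta=0$ whenever the third moments are $O(\tau^{-3p/2})$. The limit is then $p\le2/3$, with no use of a speed limit or of spectral self-similarity. A faster decay requires intermittency that grows as a power of time.

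Part (b) holds however intermittent the plasma becomes. In particular, the nonhelical laws $p=1$ and $p=10/9$ cannot persist indefinitely in a partially helical plasma satisfying \eqref{eq:conduct}. The eventual departure from nonhelical decay is therefore forced by the field equations.

\subsection{A bound over a finite interval}

No power law is needed for a finite-time statement. Assume $|\bm v|\le1$, fix $\tau$, and suppose first that $\cD(\tau)\le|h|/100$. Define
\begin{equation}
X(\tau')=X_0+\int_{\tau_*}^{\tau'}\rho\,d\tau'',\qquad
X_0=\max\{A_*+\cR(\tau),\,\cW_*\}.
\end{equation}
The weighted arithmetic--geometric mean inequality gives $\vrms^{1/3}\Brms^{5/3}\le1.28\rho$. Equations \eqref{eq:Abound} and \eqref{eq:causal} then give $\cA\le X$ and $\cW\le1.28X$ for $\tau'\le\tau$. Since $32\times1.28^{9/14}\times2^{2/7}<46$, \eqref{eq:main} becomes
\begin{equation}
\rho_B(\tau')\ge\Big(\frac{|h|}{46\,X(\tau')}\Big)^{7/2}.
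\label{eq:pointwise}
\end{equation}
Thus the field can be weak at a given time only if the plasma was sufficiently energetic earlier. Because $dX/d\tau'\ge\rho_B$, integration gives $X(\tau)^{9/2}\ge\frac92(|h|/46)^{7/2}(\tau-\tau_*)$.

For an Ohmic plasma that releases a total Joule heat $Q$, the Cauchy--Schwarz inequality gives
\begin{equation}
\cR^2\le\eta Q(\tau-\tau_*),\qquad \cD^2\le2\eta Q\int_{\tau_*}^\tau\rho\,d\tau' .
\label{eq:ohmic}
\end{equation}
If the condition on $\cD$ fails, the second relation already bounds the integrated energy from below. In every case, therefore,
\begin{equation}
\boxed{\;\int_{\tau_*}^\tau\rho\,d\tau'\ge
\min\Big\{0.07\,|h|^{7/9}(\tau-\tau_*)^{2/9}-X_0,\;
\frac{h^2}{2\times10^4\,\eta Q}\Big\}.\;}
\label{eq:finite}
\end{equation}
The second entry cannot be removed. The force-free solution $\bm B=B_*e^{-\eta k^2(\tau-\tau_*)}(\sin kz,\cos kz,0)$, $\bm v=0$, has $\int_{\tau_*}^\infty\rho\,d\tau=h^2/(8\eta Q)$. The same solution shows that a condition such as \eqref{eq:conduct} is needed in Sec.~\ref{sec:exponent}.

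\subsection{Better constants for an Alfv\'enic electromotive force}

An elementary argument gives better constants under a stronger hypothesis. Assume
\begin{equation}
\av{|\bm v\times\bm B|^2}^{1/2}\le\Phi\,\Brms^2
\label{eq:Phi}
\end{equation}
for a constant $\Phi$. Independent isotropic fields would have $\Phi=\sqrt{2/3}\,\vrms/\Brms$, so $\Phi\lesssim1$ describes Alfv\'enic or slower motion.

Homogeneity gives $d\av{\bm A\cdot\bm B}/d\tau=-2\av{\bm R\cdot\bm B}$. Equation \eqref{eq:gauge} bounds the rms value of $\bm A$ by $A_*+\int\av{E^2}^{1/2}d\tau'$. The Cauchy--Schwarz step of Arnold's argument then yields
\begin{equation}
\boxed{\;|h|-2\cD(\tau)\le\Brms(\tau)
\Big[A_*+\cR(\tau)+\Phi\int_{\tau_*}^\tau\Brms^2\,d\tau'\Big].\;}
\label{eq:second}
\end{equation}
If non-ideal terms are negligible and $\Brms\propto\tau^{-1/3}$, the late-time limit is
\begin{equation}
\Brms^3\ge\frac{|h|}{3\Phi\tau},\qquad\text{or}\qquad
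\rho_B\ge0.24\,\Phi^{-2/3}|h|^{2/3}\tau^{-2/3}.
\label{eq:amplitude}
\end{equation}
For $\Phi$ of order unity, the simulated coefficient $4.3$ \cite{BB} respects this bound.

\section{A worked example: the supercooled benchmark}
\label{sec:example}

The constants in \eqref{eq:finite} are too conservative to constrain the benchmark of Refs.~\cite{AGS,Review}. Equation \eqref{eq:second}, however, turns the Alfv\'en-time diagnostic of Ref.~\cite{Review} into a definite test.

\subsection{Initial spectrum}

The benchmark has $T_*=1\,$TeV, $\lambda_*H_*=0.1$ and an initial Alfv\'en speed $B_*=7.2\times10^{-4}$. Its energy per logarithmic wavelength is $\frac{10}{17}\rho_{B,*}$ times $(\lambda/\lambda_*)^{2/3}$ below the peak and $(\lambda/\lambda_*)^{-5}$ above it. We take $k=2\pi/\lambda$, so that $k_*\tau_*=20\pi$; the convention $k=1/\lambda$ would strengthen the test. For a maximally helical field in Coulomb gauge,
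\begin{equation}
|h|=\frac{10}{17}\Big(\frac35+\frac14\Big)\frac{B_*^2}{k_*}=\frac{B_*^2}{2k_*},\qquad
A_*^2=\frac{10}{17}\Big(\frac38+\frac13\Big)\frac{B_*^2}{k_*^2}=\frac{5B_*^2}{12k_*^2}.
\end{equation}

\subsection{Test of the published trajectory}

The published evolution is $\Brms=B_*s^{-1/3}$, with $s=\tau/\tau_*$. Inserting it in \eqref{eq:second} and dividing by $|h|$ gives the necessary condition
\begin{equation}
1-\varepsilon\le\sqrt{\tfrac53}\,s^{-1/3}+6\Phi B_*k_*\tau_*\,(1-s^{-1/3}),\qquad
\varepsilon=\frac{2\cD+\cR\Brms}{|h|},
\label{eq:test}
\end{equation}
where $6B_*k_*\tau_*\simeq0.27$.

We take $\bm R$ to be Ohmic, omitting chiral currents as the benchmark does. A conductivity $\sigma\sim100\,T$ gives $(\eta/\tau_*)^{1/2}\sim4\times10^{-9}$. Even if the Joule heat equals the whole enthalpy, $Q=1$, we have $\cD\le B_*\cR$ and hence, by \eqref{eq:ohmic}, $\varepsilon\le6k_*\cR/B_*<0.01$ for $s\le3$.

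At $s=3$, the right-hand side of \eqref{eq:test} is $0.895+0.083\,\Phi$. For $\Phi\le1$ this is below $0.98$, and the condition fails. No Ohmic evolution satisfying \eqref{eq:Phi} with $\Phi\le1$ can follow the published curve down to $T=T_*/3$, whatever its viscosity or reconnection rate.

To follow the curve for many expansion times with negligible non-ideal terms, one needs
\begin{equation}
\Phi\gtrsim3.7\,\Big(\frac{T_*}{1\,{\rm TeV}}\Big)^2,
\end{equation}
where we used the scaling $B_*\propto T_*^{-2}$ of the model. This is about $33$ at $3\,$TeV and is not restrictive at $300\,$GeV.

\subsection{The field at recombination}

In present-day units, $\sqrt w\simeq2.1\times10^{-6}\,$G and $|h|\simeq1.0\times10^{-30}\,{\rm G^2\,Mpc}$. The peak amplitude of Ref.~\cite{AGS} is $\sqrt{5/17}\,\Brms$. If helicity is conserved and a long $\tau^{-1/3}$ stage extends to $\tau_{\rm rec}\simeq280\,$Mpc, \eqref{eq:amplitude} gives
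\begin{equation}
B^{\rm peak}\gtrsim7\times10^{-14}\,\Phi^{-1/3}\,{\rm G}.
\end{equation}
For $\Phi=1$ this is twice the published endpoint, $3.7\times10^{-14}\,$G. It is compatible with the conditional estimate $3.4\times10^{-13}\,$G of Ref.~\cite{Review}.

The parameter $\Phi$ includes every motion of the plasma. Turbulence left by the bubbles, or large-scale acoustic flows, can make it much larger than one. The test therefore shows that the published trajectory needs an electromotive force beyond the Alfv\'enic value. It does not exclude the particle-physics models.

\section{Open problems}
\label{sec:open}

Two questions remain: whether the exponent $7/9$ can be lowered, and whether a similar bound exists without net helicity.

\subsection{The gap between $2/3$ and $7/9$}

We have not proved that $7/9$ is attained. A scaling argument suggests why it appears. Suppose that the helicity of each region of size $L$ is collected into one knot with $B\sim v\sim1$. The knot has size $(|h|L^3)^{1/4}$, and moving it across the region contributes $|h|^{3/4}L^{1/4}$ to $\int\rho\,d\tau$. If it then expands at its own Alfv\'en speed, it contributes a further $|h|^{5/6}L^{-1/2}\tau^{2/3}$. The minimum of the sum over $L$ scales as $|h|^{7/9}\tau^{2/9}$, as in \eqref{eq:finite}.

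Such a history is unlikely to arise from the Lorentz force. Excluding it, and so proving $p\le2/3$ with no condition on higher moments, probably requires the momentum equation.

\subsection{Fields with zero mean helicity}

For $h=0$, the helicity of a ball typically grows only as $L^{3/2}$, which is slower than our bound on the surface flux. A rigorous version of the $\tau^{-10/9}$ law \cite{HS} would have to exploit cancellations between different parts of the surface.

\section{Conclusions}

Helicity limits the decay of a primordial field even in an infinite plasma that reconnects freely. The reason is that collecting helicity onto large scales requires a minimum time-integrated energy, which Eq.~\eqref{eq:main} quantifies. For free decay at high conductivity, the exponent is at most $7/9$ for every subluminal flow, and at most $2/3$ when intermittency does not grow.

These limits do not select an evolution law. They are conditions that every proposed law must meet, and they apply across changes of regime. The supercooled example shows that a published extrapolation can conserve helicity exactly and still fail them for Alfv\'enic flows.

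\appendix
\section{Derivations for a single ball}
\label{app}

\subsection{Harmonic expansion and helicity balance}

Let $Y=Y_{lm}$ be real orthonormal spherical harmonics. Set $\bm\Psi=r\nabla Y$, $\bm T=\hat{\bm r}\times\bm\Psi$ and $\Lambda=l(l+1)$. The fields $Y\hat{\bm r}$, $\bm\Psi$ and $\bm T$ are orthogonal on the unit sphere, with squared norms $1$, $\Lambda$ and $\Lambda$. Suppressing the indices $l,m$, we have
\begin{align}
\bm A&=\sum\Big[\alpha Y\hat{\bm r}+\frac\beta r\bm\Psi+\frac\gamma r\bm T\Big],\qquad
\bm U=\sum\frac\gamma r\bm T,\\
\bm B&=\sum\Big[-\frac{\Lambda\gamma}{r^2}Y\hat{\bm r}-\frac{\gamma'}r\bm\Psi
+\frac{\beta'-\alpha}r\bm T\Big].
\label{eq:Bexp}
\end{align}
A prime denotes $\partial_r$, and $\beta,\gamma$ vanish at the origin. Orthogonality gives
\begin{align}
H&=2\int_0^Ldr\sum\Lambda\gamma(\beta'-\alpha),\\
\int_{D_L}\bm A\cdot\bm B&=\int_0^Ldr\sum\Lambda(\gamma\beta'-\beta\gamma'-2\alpha\gamma).
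\end{align}
Their difference is $\sum\Lambda\beta\gamma$ at $r=L$. Its modulus is at most $\frac12\sum\Lambda(\beta^2+\gamma^2)\le\frac12\oint|\bm A|^2$, which proves \eqref{eq:f1}.

Differentiating $H$ in time and integrating $\gamma\dot\beta'$ by parts gives
\begin{equation}
\dot H=2\int_0^Ldr\sum\Lambda\big[\dot\gamma(\beta'-\alpha)-\gamma'\dot\beta-\gamma\dot\alpha\big]
+2\sum\Lambda\gamma\dot\beta\Big|_{r=L}.
\end{equation}
The two terms are $2\int\dot{\bm A}\cdot\bm B$ and $2\oint\bm U\cdot(\hat{\bm r}\times\dot{\bm A})$. With $\dot{\bm A}=-\bm E$, this is \eqref{eq:f2}.

On any sphere of radius $r$,
\begin{equation}
\oint|\bm U|^2=\sum\Lambda\gamma^2,\qquad
\oint B_r^2=\frac1{r^2}\sum\Lambda^2\gamma^2 .
\label{eq:norms}
\end{equation}
Only $\Lambda\ge2$ contributes, so \eqref{eq:f3} follows. Moreover, $\nabla\times\bm U$ consists of the first two terms of \eqref{eq:Bexp}, and hence $\oint|\nabla\times\bm U|^2\le\oint B^2$.

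\subsection{The surface inequality}

Let $a=\oint_{S_L}|\bm A|$, which we may take to be positive. Let $\bm U_n$ be the part of $\bm U$ with $l\le n$. It is the projection of $\bm A$ onto $n(n+2)$ orthonormal tangent fields on $S_L$.

By rotational symmetry, the kernel of this projection at coincident points is $n(n+2)/(8\pi L^2)$ times the identity on the tangent plane. By the Cauchy--Schwarz inequality, its operator norm at any pair of points is no larger. Therefore
\begin{equation}
|\bm U_n|\le u_n\equiv\frac{n(n+2)\,a}{8\pi L^2},\qquad n\ge0 .
\end{equation}
For $u_n\le u<u_{n+1}$ we have $(|\bm U|-u)_+\le|\bm U-\bm U_n|$, and so
\begin{equation}
\oint(|\bm U|-u)_+^2\le\sum_{l>n}\Lambda\gamma^2 .
\end{equation}
Integrate over $0<u<\infty$. A mode of degree $l$ contributes for $u<u_l$. Using $l(l+2)\le\frac32\Lambda$ and \eqref{eq:norms},
\begin{equation}
\frac13\oint|\bm U|^3\le\sum u_l\Lambda\gamma^2\le\frac{3a}{16\pi}\oint B_r^2 .
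\end{equation}
This proves \eqref{eq:f4}.

\subsection{The volume inequality}

Let $\chi=1$ for $r\le L$, $\chi=\log_2(2L/r)$ for $L\le r\le2L$, and $\chi=0$ beyond. The field $\chi\bm U$ is divergence free and is the toroidal projection of $\chi\bm A$. Its curl is $\chi\nabla\times\bm U+\chi'\hat{\bm r}\times\bm U$, with $|\chi'|\le1/(r\ln2)$. The bounds following \eqref{eq:norms} give
\begin{equation}
G\equiv\|\nabla\times(\chi\bm U)\|_2
\le\Big(1+\frac1{\sqrt2\ln2}\Big)\Big(\int_{D_{2L}}B^2\Big)^{1/2}.
\end{equation}

The Fourier transform and its inverse map fields of the form $f(r)\bm T_{lm}$ to fields of the same form. The transform therefore commutes with the toroidal projection. On each sphere in wavenumber space, the $L^2$ norm of $\widehat{\chi\bm U}$ is consequently at most that of $\widehat{\chi\bm A}$. In addition,
\begin{equation}
|\widehat{\chi\bm A}|\le a_V\equiv\int_{D_{2L}}|\bm A| .
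\end{equation}
Splitting Plancherel's formula at a wavenumber $K$ gives
\begin{equation}
\|\chi\bm U\|_2^2\le\frac{K^3a_V^2}{6\pi^2}+\frac{G^2}{K^2}.
\end{equation}
The minimum, at $K^5=4\pi^2G^2/a_V^2$, is $\frac53(a_V/2\pi)^{4/5}G^{6/5}$. Finally,
\begin{equation}
|H|\le2\|\chi\bm U\|_2\Big(\int_{D_L}B^2\Big)^{1/2},\qquad
2\sqrt{\tfrac53}\,(2\pi)^{-2/5}\Big(1+\frac1{\sqrt2\ln2}\Big)^{3/5}<1.9,
\end{equation}
which proves \eqref{eq:f5}.

\end{document}
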